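\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\F}{{\cal F}}
\begin{document}

\title{Equation of state of a polarized Fermi superfluid beyond the Bose-Einstein condensate limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of a superfluid of two fermionic species with unequal populations, on the molecular side of the BEC-BCS crossover. The minority density $n_2$ is small, but we make no expansion in the coupling $k_Fa$. We obtain the energy up to order $n_2^{7/2}\ln n_2$. It contains three non-analytic terms, in $n_2^{5/2}$, $n_2^3\ln n_2$ and $n_2^{7/2}\ln n_2$. Their coefficients are found in closed form, to all orders in $k_Fa$, in terms of the effective mass of a dressed dimer, the number of atoms in its dressing cloud and the scattering length of two dressed dimers. The result holds wherever the condensate appears continuously in the Fermi sea. At a tricritical point the three terms vanish, and we calculate the $n_2^5\ln n_2$ term which replaces them. For $k_Fa\ll1$ we recover and extend the equation of state of Alzetto and Leyronas.
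\end{abstract}

\maketitle

\section{Introduction}

On the Bose-Einstein condensate (BEC) side of the BEC-BCS crossover, a polarized Fermi gas is a condensate of dimers immersed in the Fermi sea of the unpaired atoms. The thermodynamics of polarized gases has been measured in Refs.~\cite{shin,navon}. For point-like bosons, the first correction to the mean-field energy of such a mixture was found in Refs.~\cite{saam,albus,vg}. Alzetto and Leyronas \cite{al} showed that it holds for composite dimers. They obtained the energy up to order $(density)^{7/3}$ under the two conditions $n_2a^3\ll1$ and $k_Fa\ll1$. Here $a$ is the atom-atom scattering length, $n_2$ the minority density and $k_F$ the Fermi wave vector of the excess atoms. They left open the terms of the Lee-Huang-Yang (LHY) type \cite{lhy}, which had been derived for equal populations in Ref.~\cite{lc}.

For a single dimer the expansion in $k_Fa$ is known to one more order \cite{mc}, and the strong coupling problem has been solved numerically \cite{ps,cgl}. At finite boson density, the treatments we know of are perturbative in the boson-fermion coupling \cite{vg,st}, or rest on fixed-node, ladder or variational approximations \cite{pg,approx}.

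Here we remove the condition $k_Fa\ll1$. We expand in $n_2$ at fixed $k_Fa$, up to order $n_2^{7/2}\ln n_2$. Just as the LHY formula expresses the energy of a Bose gas through the solution of the two-body problem, our result expresses every non-analytic term to this order through the solution of the problems of one and two dimers in the Fermi sea. The logarithmic terms differ from those of a Bose gas with renormalized parameters, because the Fermi sea has no gap.

We build on several known ideas. The onset of a condensate in the presence of a Fermi surface was identified with the critical point of the dilute Bose gas in Ref.~\cite{psb}, and the singular interaction $|\omega|/q$ generated by the fermions was discussed in Ref.~\cite{yang}. Thermodynamic expressions for the forward scattering amplitude and the induced interaction of impurities appear in Refs.~\cite{bruun,induced}. The extraction of logarithms from divergent subdiagrams follows the work of Braaten and Nieto on the Bose gas \cite{bn,bhh}.

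Our main result is the equation of state, Eqs.~(\ref{main}) and (\ref{muB}). Its counterpart at the tricritical point is Eq.~(\ref{tri}).

Section \ref{general} gives the definitions and hypotheses. In Sec.~\ref{action} we construct the effective action and classify its diagrams. The LHY term is obtained in Sec.~\ref{lowest} and the logarithmic terms in Sec.~\ref{next}. Section \ref{limits} treats the BEC limit and the tricritical point, and Sec.~\ref{conclusion} contains our comments. Three calculations are left to the Appendices.

\section{General formalism}\label{general}

The two species have masses $m_1,m_2$, densities $n_1>n_2$ and chemical potentials $\mu_1,\mu_2$. Only atoms of different species interact. We take $a>0$, call $|E_b|$ the binding energy of a dimer in vacuum, and set $\hbar=1$. We write
\bea
n=n_2,\quad n_F=n_1-n_2,\quad \mu_B=\mu_1+\mu_2+|E_b| .
\eea
It is convenient to work first at fixed $\mu_1>0$ and fixed $n$, with the potential
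\bea
\F(n,\mu_1)=E/V+|E_b|\,n-\mu_1n_F .
\eea
For $n=0$ the ground state is exactly the ideal Fermi sea, whatever the value of $a$. We denote its grand potential per unit volume by $\F_0(\mu_1)$. Its Fermi wave vector, Fermi velocity and density of states are $k_0=\sqrt{2m_1\mu_1}$, $v_0=k_0/m_1$ and $N_0=m_1k_0/2\pi^2$.

In this state the propagators of species 2 are retarded, so their closed loops vanish \cite{al,lc}. A vertex with $j$ incoming particles 2 is therefore a property of $j$ impurities in the Fermi sea. It depends on $\mu_2$ only through a shift of the external frequencies. We make two hypotheses, which delimit the phase under study.

{\it (i)} The lowest state with one particle 2 is a dressed $s$-wave dimer at rest, and the other branches (polaron, trimer) lie higher by a finite amount. The exact pair propagator then has a pole
\bea
\frac{Z}{i\omega+\mu_B-\varepsilon-k^2/2m^*}\label{pole}
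\eea
at small $k$. This defines the energy $\varepsilon(\mu_1)$ and the mass $m^*(\mu_1)$. The number of atoms in the dressing cloud, not counting the one bound in the dimer, is
\bea
\Delta N=-d\varepsilon/d\mu_1 .\label{dN}
\eea

{\it (ii)} The condensate appears continuously when $\mu_B$ crosses $\varepsilon$, with no clusters of dimers and no first order transition. In particular the dressed dimers repel. We call $2g$ the limit of their on-shell scattering amplitude (direct plus exchange) when all momenta go to zero with nonzero momentum transfers, and we write
\bea
g=4\pi a^*/m^*>0 .\label{gdef}
\eea

For equal masses, Monte Carlo calculations indicate that (i) holds for $k_0a<1.11$ \cite{ps} and (ii) for $k_0a\lesssim0.6$ \cite{pg}.

Our derivation has the same status as the microscopic theories of the Fermi liquid and of the dilute Bose gas. We classify the infrared singularities of the diagrams to all orders. We do not address the convergence of the diagrammatic series.

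\section{Effective action and power counting}\label{action}

\subsection{Effective action}

A diagram can be singular at small external momenta only through intermediate states of vanishing excitation energy. By (i), such states contain only slow dressed dimers, together with particles and holes close to the Fermi surface. We describe these by fields $\phi$ and $\psi$, and normalize $\phi$ so that the residue in Eq.~(\ref{pole}) is one. All other processes give vertices which are regular in the small momenta and frequencies. This includes every process that breaks a dimer. With $\rho=|\phi|^2$ and $\delta\mu=\mu_B-\varepsilon$, the Lagrangian in imaginary time is
\bea
{\cal L}&=&\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2m_1}-\mu_1\Big)\psi+\lambda\,\rho\,\psi^*\psi\nonumber\\
&&+\phi^*\Big(\partial_\tau-\frac{\nabla^2}{2m^*}-\delta\mu\Big)\phi+\frac{g_0}{2}\rho^2+\cdots\label{L}
\eea
The dots stand for terms with more fields or more derivatives. There is no interaction vertex made of $\psi$ alone, since atoms 1 do not interact in the absence of particles 2.

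Power divergences of the remaining loop integrals only renormalize these vertices. We drop them, together with all integrals which contain no scale, as in dimensional regularization \cite{bhh}. The parameters $\varepsilon$ and $m^*$ are then the physical ones.

The constant $\lambda$ is the exact forward scattering amplitude of a dimer at rest on an atom at the Fermi surface. By isotropy it does not depend on the direction of the atom. It is fixed by a Ward identity. At fixed $\mu_B$, the dimer self-energy depends on $\mu_1$ only through the occupation numbers. Differentiating a diagram with respect to $\mu_1$ cuts each line of species 1 in turn and puts it on the Fermi surface, with a factor $N_0$. This generates the diagrams of the forward amplitude, so that
\bea
\lambda=\frac{1}{N_0}\frac{d\varepsilon}{d\mu_1}=-\frac{\Delta N}{N_0}.\label{ward}
\eea
In an interacting Fermi liquid the forward limit would depend on the ratio $\omega/q$ of the transfers, because of particle-hole reducible diagrams. These diagrams need a vertex made of $\psi$ alone, and are absent here.

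We now integrate over $\psi$. The loop with two vertices $\lambda$ gives an interaction $-\lambda^2\chi$ between dimers, where $\chi$ is the Lindhard function. For $q\ll k_0$,
\bea
-\lambda^2\chi(q,\omega)=-\frac{\gamma}{\pi q}\int_0^{v_0q}\!\eta\,d\eta\,\frac{2\eta}{\eta^2+\omega^2},\label{spectral}
\eea
where $\eta$ is the energy of the particle-hole pair and
\bea
\gamma=\frac{\pi\lambda^2N_0}{2v_0}=\pi^3\Big(\frac{\Delta N}{k_0}\Big)^2 .\label{gamma}
\eea
Slow dimers exchange frequencies $\omega\sim q^2/m^*\ll v_0q$. The static part of Eq.~(\ref{spectral}) combines with $g_0$ to give the physical constant $g$ of Eq.~(\ref{gdef}). The total interaction is then
\bea
V(q,\omega)=g+\gamma\,\frac{|\omega|}{q}+O(q^2,\omega^2/q^2).\label{V}
\eea
Nothing in Eqs.~(\ref{ward})--(\ref{V}) assumes that $\lambda$ is small.

\subsection{Power counting}\label{counting}

The only small momentum scale is the inverse healing length $Q$, defined by
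\bea
Q^2=4m^*gn=16\pi na^* .
\eea
We measure lengths in units of $1/Q$, times in units of $1/Q^2$ and $\phi$ in units of $Q$. The action of the second line of Eq.~(\ref{L}) then has an overall factor $1/Q$, so each dimer loop costs a factor $Q$. Up to logarithms, a diagram for $\F$ with $L$ dimer loops is of order
\bea
Q^{\,4+L+\sum_v w_v},\qquad w=2j+d-4 .\label{count}
\eea
The sum runs over the vertices. A vertex has $2j$ fields $\phi$ and degree $d$ in the momenta, a frequency counting as two momenta.

The kinetic term and $g$ have $w=0$. Regular vertices have even $d$ by rotational invariance, so all the other regular vertices have $w\ge2$. The $\gamma$ vertex in Eq.~(\ref{V}) has $w=1$. We show in Appendix \ref{apploops} that it is the only vertex with $w=1$, and that fermion loops with three or more nonzero transfers contribute only from order $Q^8$. Beyond the mean-field term $Q^4$, the complete list up to order $Q^7\propto n^{7/2}$ is therefore:

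(a) diagrams with $g$ only and $L=1,2,3$;

(b) diagrams with one $\gamma$ vertex and $L=1,2$;

(c) the vertex $\rho^3$ at $L=0$, which is a regular term $n^3$;

(d) one-loop diagrams with two $\gamma$ vertices, or with one vertex $w=2$.

Class (d) is of order $Q^7$ and has no logarithm, for the following reason. At large frequency the propagators can be expanded in integer powers of $Q^2$. A divergence of the frequency integral thus has a coefficient polynomial in $Q^2$, and leaves a momentum integral without scale. The rest of the integrand is homogeneous in $q$ and $Q$, integrable at $q=0$, and analytic in $Q^2$ at large $q$. A logarithm could only come from its term in $q^{-3}$. The coefficient of that term is an integer power of $Q^2$, which $Q^7$ is not.

All the non-analytic terms that we seek therefore come from classes (a) and (b). They depend only on $m^*$, $g$ and $\gamma$.

\section{Density expansion: lowest order}\label{lowest}

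In intermediate steps we set $2m^*=1$, so that $g=8\pi a^*$ and $Q^2=2gn$. We write $\phi=\sqrt n+\alpha+i\beta$, with $\alpha$ and $\beta$ real. The energy quadratic in the fluctuations is $\sum_k(R_k|\alpha_k|^2+P_k|\beta_k|^2)$, where
\bea
P_k=k^2,\quad R_k=k^2+Q^2 .
\eea
The spectrum is $E_k=\sqrt{P_kR_k}$. At fixed $n$ the one-loop term is the zero-point energy $\frac12\int E_k\,d^3k/(2\pi)^3$. We need the integrals
\bea
J_j=\int_0^\infty\!\frac{k^{2j+1}dk}{\sqrt{k^2+Q^2}}=\frac{j!\,\Gamma(-j-\frac12)}{2\sqrt\pi}\,Q^{2j+1},
\eea
from which power divergences have been removed. Explicitly,
\bea
J_1=\frac23Q^3,\quad J_2=-\frac{8}{15}Q^5,\quad J_3=\frac{16}{35}Q^7 .\label{J}
\eea
The zero-point energy is $(J_2+Q^2J_1)/4\pi^2=Q^5/30\pi^2$. With the gas parameter $z=na^{*3}$, this gives
\bea
\F=\F_0+\varepsilon n+\frac{gn^2}{2}\Big[1+\frac{128}{15\sqrt\pi}z^{1/2}+\cdots\Big].\label{FLHY}
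\eea
The LHY formula thus holds at any coupling, provided that it is written with $m^*$ and with the scattering length $a^*$ at fixed $\mu_1$.

\section{Density expansion: next orders}\label{next}

\subsection{Diagrams with $g$ only}

The diagrams of class (a) are those of an ordinary Bose gas. Their logarithms are known at two loops \cite{wu} and at three loops \cite{bn,bhh}. From Eq.~(41) of Ref.~\cite{bhh}, up to terms $n^3$ and $n^{7/2}$ without logarithm, they are
\bea
\F^{(a)}&=&\frac{gn^2}{2}\,W z\ln z\,\Big[1+\frac{64}{\sqrt\pi}z^{1/2}\Big],\label{Fa}\\
W&=&\frac83\,(4\pi-3\sqrt3)\simeq19.65 .\label{W}
\eea

\subsection{One $\gamma$ vertex, one loop}

Let $S(q,\Omega)$ be the dynamic structure factor per unit volume of the Bose gas with parameters $m^*$, $g$, $n$. Its density propagator is $\int d\Omega\,S\,2\Omega/(\Omega^2+\omega^2)$. We multiply it by half of the interaction (\ref{spectral}) and integrate over $\omega$ and ${\bf q}$. The result is
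\bea
-\frac{\gamma}{\pi}\int\!\frac{d^3q}{(2\pi)^3\,q}\int\! d\Omega\,S(q,\Omega)\int_0^{v_0q}\!\frac{\eta\,d\eta}{\eta+\Omega}.
\eea
The last integral equals $v_0q+\Omega\ln(\Omega/v_0q)+O(\Omega^2/v_0q)$. The first term is the static interaction, already counted in $g$. The remainder has $w\geq 2$.

In the second term, $\ln(v_0q)$ multiplies $\int d\Omega\,\Omega S=nq^2$. This is the $f$-sum rule, which holds to all orders in $g$. The corresponding momentum integral has no scale and drops out. Class (b) is therefore
\bea
\F^{(b)}=-\frac{\gamma}{\pi}\int\!\frac{d^3q}{(2\pi)^3\,q}\int\! d\Omega\,S(q,\Omega)\,h(\Omega),\label{bethe}
\eea
with $h(\Omega)=\Omega\ln\Omega$. It has the structure of the Bethe logarithm in the Lamb shift \cite{bethe}.

At one loop $S=(nq^2/E_q)\,\delta(\Omega-E_q)$, and
\bea
\F^{(b)}_1=-\frac{\gamma n}{4\pi^3}\int dq\,q^3\ln\Big(1+\frac{Q^2}{q^2}\Big).
\eea
The term $-Q^4/2q^4$ of the logarithm makes the integral diverge logarithmically. It is cut off at the scale $\Lambda\sim k_0$ where Eq.~(\ref{V}) ceases to hold, which does not depend on $n$. Up to a regular term in $n^3$,
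\bea
\F^{(b)}_1=\ell\,g^2n^3,\qquad \ell\equiv\frac{\gamma}{2\pi^3}\ln\frac{\Lambda}{Q}.\label{Fb1}
\eea
Since $\ln(\Lambda/Q)=-\frac12\ln z+{\rm const}$, this reads
\bea
\F^{(b)}_1=-\frac{gn^2}{2}\,Yz\ln z,\qquad Y=4\pi\Big(\frac{\Delta N}{k_0a^*}\Big)^2 .\label{Y}
\eea

\subsection{One $\gamma$ vertex, two loops}

The two-loop part of Eq.~(\ref{bethe}) is of order $Q^7$. An overall divergence is polynomial in $Q^2$, so a logarithm can only come from a one-loop subdiagram. If the momentum $q$ of this subdiagram does not flow through the $\gamma$ line, its angular average has only even powers of $q$ at large $q$, and there is no logarithm in three dimensions.

We are left with the subdiagrams in which the $\gamma$ line carries a momentum $Q\ll q\ll\Lambda$. For the other loop they act as local vertices with $w=2$, proportional to $\ell$. In these vertices $\delta\mu$ occurs only in the combination $\partial_\tau-\delta\mu$. We eliminate it with the Gross-Pitaevskii equation, which amounts to a change of integration variable and leaves $\F$ unchanged.

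Up to total derivatives, four operators are then compatible with rotations, time reversal and number conservation. They are $|\nabla^2\phi|^2$, $\rho|\nabla\phi|^2$, $(\nabla\rho)^2$ and $\rho^3$. The first two are allowed because the Fermi sea defines a rest frame. For a uniform condensate at rest only the last one survives, so its coefficient is given by Eq.~(\ref{Fb1}). The other three follow from the on-shell amplitudes for one and two dimers, calculated in Appendix \ref{appvertex}. The additional energy density is
\bea
{\cal H}_\ell&=&\ell\,\Big[-\frac{4}{15}|\nabla^2\phi|^2+\frac43\,g\rho|\nabla\phi|^2\nonumber\\
&&\quad-\frac29\,g(\nabla\rho)^2+g^2\rho^3\Big].\label{Hl}
\eea

The remaining loop is the change of the zero-point energy caused by ${\cal H}_\ell$. We expand Eq.~(\ref{Hl}) to second order in $\alpha$ and $\beta$, with the chemical potential adjusted to keep $n$ fixed. This gives
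\bea
\delta P_k&=&\ell\Big[-\frac{4}{15}k^4+\frac23Q^2k^2\Big],\\
\delta R_k&=&\ell\Big[-\frac{4}{15}k^4+\frac29Q^2k^2+3Q^4\Big].
\eea
Since $\delta E_k=(R_k\delta P_k+P_k\delta R_k)/2E_k$, we have
\bea
\delta E_k=\frac{\ell\,k}{2\sqrt{k^2+Q^2}}\Big[-\frac{8k^4}{15}+\frac{28Q^2k^2}{45}+\frac{11Q^4}{3}\Big].\nonumber
\eea
With Eq.~(\ref{J}) we obtain
\bea
\F^{(b)}_2&=&\frac{\ell}{8\pi^2}\Big[-\frac{8}{15}J_3+\frac{28}{45}Q^2J_2+\frac{11}{3}Q^4J_1\Big]\nonumber\\
&=&\frac{883}{3780}\,\frac{\ell\,Q^7}{\pi^2}=\frac{883}{945}\,\frac{64}{\sqrt\pi}\,z^{1/2}\,\F^{(b)}_1 .\label{Fb2}
\eea
The last step uses $\F^{(b)}_1=\ell nQ^4/4$ and $Q^3/\pi^2n=64\sqrt{z/\pi}$. Keeping only the operator $\rho^3$ would replace $883/945$ by $1$, in agreement with the ratio of the two terms in Eq.~(\ref{Fa}).

\subsection{Equation of state}

It remains to go from fixed $\mu_1$ to fixed $n_F$. We write $\F=\F_0(\mu_1)+U(n,\mu_1)$, where $U$ collects Eqs.~(\ref{FLHY}), (\ref{Fa}), (\ref{Y}) and (\ref{Fb2}). Then $E/V+|E_b|n$ is the stationary value of $\F+\mu_1n_F$ with respect to $\mu_1$.

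We define $k_F=(6\pi^2n_F)^{1/3}$ and $E_F=k_F^2/2m_1$, and expand around $\mu_1=E_F$. Since $\F_0''=-N_0$,
\bea
\frac EV+|E_b|n=\frac35n_FE_F+U+\frac{(\partial U/\partial\mu_1)^2}{2N_0}+\cdots,
\eea
where the omitted terms are a constant times $n^3$, plus $O(n^4)$. We have $\partial U/\partial\mu_1=-\Delta N\,n+\frac12(dg/d\mu_1)\,n^2+O(n^{5/2})$. The transformation therefore changes the coefficients of $n^2$, $n^3$ and $n^{7/2}$, but none of the three terms we have calculated.

From now on $\varepsilon$, $m^*$, $a^*$, $\Delta N$ and $N_0$ are taken at $k_0=k_F$. For $n_2\to0$ at fixed $k_Fa$, the ground state energy is
\begin{widetext}
\bea
\frac EV&=&\frac35n_FE_F+(\varepsilon-|E_b|)\,n_2+\frac{(\Delta N)^2}{2N_0}\,n_2^2\nonumber\\
&&+\frac{2\pi a^*n_2^2}{m^*}\bigg\{1+\frac{128}{15\sqrt\pi}z^{1/2}+\big[(W-Y)\ln z+C\big]z+\frac{64}{\sqrt\pi}\Big(W-\frac{883}{945}Y\Big)z^{3/2}\ln z+O(z^{3/2})\bigg\},\label{main}
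\eea
where $z=n_2a^{*3}$, $W=\frac83(4\pi-3\sqrt3)$ and $Y=4\pi(\Delta N/k_Fa^*)^2$. The coefficient $C$ of the regular term is independent of $n_2$. It involves the problem of three dimers in the Fermi sea, and we do not determine it. Differentiating at fixed $n_F$, we find
\bea
\mu_B&=&\varepsilon+\frac{(\Delta N)^2}{N_0}\,n_2\nonumber\\
&&+gn_2\bigg\{1+\frac{32}{3\sqrt\pi}z^{1/2}+\frac32\Big[(W-Y)\Big(\ln z+\frac13\Big)+C\Big]z+\frac{112}{\sqrt\pi}\Big(W-\frac{883}{945}Y\Big)z^{3/2}\ln z+O(z^{3/2})\bigg\}.\label{muB}
\eea
\end{widetext}
The chemical potentials of the atoms are $\mu_1=\partial(E/V)/\partial n_F$ at fixed $n_2$, and $\mu_2=\mu_B-\mu_1-|E_b|$.

\section{BEC limit and tricritical point}\label{limits}

\subsection{BEC limit}

For $k_Fa\ll1$ the parameters of Eq.~(\ref{main}) can be expressed through the atom-dimer and dimer-dimer scattering lengths in vacuum, $a_{AD}$ and $a_{DD}$. We set $m_D=m_1+m_2$, $u=m_1/m_D$, $g_{AD}=2\pi a_{AD}(1+u)/m_1$ and $g_{DD}=4\pi a_{DD}/m_D$. For one dimer it is known \cite{al,mc,tc} that $m^*=m_D[1+O(k_F^2a^2)]$ and
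\bea
\varepsilon&=&g_{AD}n_F\Big[1+\frac{f}{\pi}k_Fa_{AD}+O(k_F^2a^2)\Big],\label{eps}\\
f&=&\frac{3(\delta-1)}{4\delta}+\frac{3(1+\delta)^2(1-\delta)}{8\delta^2}\ln\frac{1+\delta}{1-\delta},\nonumber
\eea
with $\delta=(1-u)/(1+u)$. The next term of $\varepsilon$ is given for equal masses in Ref.~\cite{mc}. From Eq.~(\ref{dN}),
\bea
\Delta N=-N_0g_{AD}\Big[1+\frac{4f}{3\pi}k_Fa_{AD}+\cdots\Big].\label{dNbec}
\eea

To find $a^*$ we calculate $\bar g=g+(\Delta N)^2/N_0$, the coefficient of $n_2^2/2$ in Eq.~(\ref{main}). Up to order $k_F^2$ the dimers may be treated as point-like, because effective ranges, $p$-wave scattering and three-body forces enter $\bar g$ only from order $k_F^3$.

Consider first $g_{DD}=0$. A diagram proportional to $n_2^2$ has two dimer lines, each leaving and rejoining the condensate. Below fourth order in $g_{AD}$, one of these lines has a single vertex. It acts on the atoms as a uniform potential, which has no effect at fixed $n_F$.

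The first correction to $\bar g$ is thus of order $g_{DD}g_{AD}^2$. It is contained in the second order energy of Ref.~\cite{vg}, and we evaluate it in Appendix \ref{appkappa}:
\bea
\bar g&=&g_{DD}\big[1+\kappa\,(k_Fa_{AD})^2+\cdots\big],\label{gbar}\\
\kappa&=&\frac{2(1+u)^2}{\pi^2}\Big[\frac{\ln u}{u^2-1}+\frac1u\int_u^\infty\!\frac{\ln y\,dy}{y^2-1}\Big].\label{kappa}
\eea
For equal masses, $u=1/2$, $f=4\ln2-3/2$ and $\kappa\simeq1.854$. With $a_{AD}=1.18a$ \cite{stm} and $a_{DD}=0.6a$ \cite{pss},
\bea
g/g_{DD}\simeq1-1.66\,k_Fa+0.46\,(k_Fa)^2 .\label{gnum}
\eea

The regime $n_2\sim n_F$ of Ref.~\cite{al} is also covered, since there $Q/k_F\sim(density)^{1/6}$ is small. The energy of second order in $g_{AD}$ is $n_2k_F^4$ times a function of $Q/k_F$. Its term in $n_2^p$ is of order $(density)^{2+p/3}$, so the terms with $p\ge3$ are at most of order $(density)^3$, up to logarithms. Higher orders in the couplings carry further powers of the density. Hence
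\bea
\frac EV&=&\frac35n_FE_F+(\varepsilon-|E_b|)n_2\nonumber\\
&&+\frac{g_{DD}n_2^2}{2}\bigg[1+\kappa(k_Fa_{AD})^2\nonumber\\
&&+\frac{128\sqrt{n_2a_{DD}^3}}{15\sqrt\pi}\Big(1-\frac{5N_0g_{AD}^2}{2g_{DD}}\Big)\bigg]\label{bec}
\eea
up to order $(density)^{17/6}$ included. Truncated at order $(density)^{7/3}$, this is the result of Ref.~\cite{al}.

\subsection{Tricritical point}

Suppose that $g$ vanishes at some value of $\mu_1$, that the coefficient $c$ of $n^3$ in $\F$ is positive there, and that the onset is still continuous. The three non-analytic terms of Eq.~(\ref{main}) all contain positive powers of $a^*$, so they vanish. We look for the first singular term of $\F$ at this $\mu_1$, again with $2m^*=1$.

The healing scale is now $Q^2=12cn^2$, so that $\phi\sim Q^{1/2}$. Equation (\ref{count}) becomes $Q^{3+2L+\sum w'}$, with $w'=j+d-3$. The kinetic term, $c$ and $\gamma$ all have $w'=0$.

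Let $p_v\ge2$ be the number of fluctuating legs of a vertex. Since $2L=2+\sum(p_v-2)$, a diagram with $L\ge1$ is of order $Q^5$, times a factor $Q^{p_v-2+w'_v}$ for each vertex. By Appendix \ref{apploops}, a fermion loop with $N\ge3$ nonzero transfers has $p_v\ge N$ and $w'\ge3-N$, so it costs at least a factor $Q$. Below order $Q^6$ we are left with regular terms and with the one-loop energy, taken to all orders in $\gamma$:
\bea
\int\!\frac{d^3q}{(2\pi)^3}\int_0^{\omega_c}\!\frac{d\omega}{2\pi}\ln\frac{\omega^2+2\Gamma_q\omega+E_q^2}{\omega^2}.
\eea
Here $\Gamma_q=\gamma nq$, $E_q=q\sqrt{q^2+Q^2}$ and $\omega_c\sim v_0q$. Factorizing the numerator, we find for the frequency integral
\bea
\frac1\pi\Big[\Gamma_q\Big(1+\ln\frac{\omega_c}{E_q}\Big)+\sqrt{E_q^2-\Gamma_q^2}\,\arccos\frac{\Gamma_q}{E_q}\Big].
\eea
We expand at large $q$, using $\arccos y=\pi/2-\arcsin y$ and $\sqrt{1-y^2}\arcsin y=y-y^3/3-2y^5/15+\cdots$. The coefficient of $q^{-3}$ is
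\bea
\frac{\gamma n}{\pi}\Big[\frac{Q^4}{4}-\frac{(\gamma n)^2Q^2}{3}+\frac{2(\gamma n)^4}{15}\Big].
\eea
The momentum integral multiplies it by $\ln(\Lambda/Q)/2\pi^2$, with $Q\propto n$. Therefore
\bea
\F&=&\F_0+\varepsilon n+cn^3+c'n^4\nonumber\\
&&-\frac{\gamma}{\pi^3}\Big(18c^2-2c\gamma^2+\frac{\gamma^4}{15}\Big)n^5\ln n+O(n^5),\qquad\label{tri}
\eea
where $c'$ is a regular four-dimer coefficient. The bracket is a positive definite form in $c$ and $\gamma^2$, so the logarithm is present whenever $\Delta N\ne0$.

\section{Comments and conclusion}\label{conclusion}

We have obtained the non-analytic part of the equation of state up to order $n_2^{7/2}\ln n_2$, along the whole line where the dimer condensate appears continuously. The inputs $\varepsilon$ and $m^*$, and hence $\Delta N$, are available at strong coupling \cite{ps,cgl}. We have evaluated $a^*$ only for small $k_Fa$. Elsewhere it has to be taken from a two-impurity calculation, or from the coefficient of $n_2^2$ in the energy. The three non-analytic terms then contain no free parameter.

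Reference \cite{al} anticipated terms in $n_2^{3/2}$, and probably in $n_1n_2^{1/2}$, in the chemical potentials. Equation (\ref{main}) confirms the first and excludes the second, since no half-integer power below $n_2^{5/2}$ occurs in the energy.

The effect of the Fermi sea is large. For equal masses and $k_Fa=0.3$, Eq.~(\ref{gnum}) gives $g\simeq0.54\,g_{DD}$. The LHY energy, which varies as $g^{5/2}$, is then less than a quarter of its value for equal populations.

The logarithm is also strongly modified. For $k_Fa\to0$, Eq.~(\ref{dNbec}) gives $Y=(9/\pi)(a_{AD}/a_{DD})^2\simeq11.1$ for equal masses, to be compared with $W\simeq19.65$. This does not contradict the result for equal populations, because the logarithm comes from the range $Q\ll q\ll k_F$, which closes when $n_F\to0$ at fixed $n_2$. From Eqs.~(\ref{dNbec}) and (\ref{gnum}), $W-Y$ changes sign near $k_Fa\simeq0.12$.

Finally, Secs.~\ref{action}--\ref{next} use the internal structure of the bosons only through hypotheses (i) and (ii). Equation (\ref{main}) therefore applies also to a dilute condensate of bosonic atoms coupled with any strength to a Fermi sea, when the corresponding hypotheses hold.

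\appendix

\section{Singular vertices}\label{apploops}

We estimate the singular vertices generated by $\psi$, for transfers $q\sim Q$ and $\omega\sim Q^2$. Logarithms are ignored. A vertex $\lambda$ with zero transfer only shifts $\mu_1$ by an amount of order $Q^2$ and raises $w$ by two. We therefore count only the number $N$ of nonzero transfers on a loop.

\subsection{Loops with $N=2$}

An atom of velocity ${\bf v}$ on the Fermi surface contributes the factor
\bea
\frac{{\bf v}\cdot{\bf q}}{{\bf v}\cdot{\bf q}-i\omega}=1+\frac{i\omega}{{\bf v}\cdot{\bf q}-i\omega}.
\eea
The first term gives a regular vertex. The second is of order $\omega/v_0q\sim Q$ after the angular average. With two vertices $\lambda$ it gives the $\gamma$ vertex, $w=1$. Any other coupling between $\phi$ and $\psi$ brings a further small momentum or a further factor $\rho$, so that $w\ge2$.

Vertices with four or more fields $\psi$ can also create several particle-hole pairs. The phase space of two pairs is proportional to $\omega^3\sim Q^6$, which is negligible here. The $p$-wave pairing of the excess atoms \cite{bfs} is smaller than any power of $n$.

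\subsection{Loops with $N\ge3$}

Let $({\bf q}_i,\omega_i)$ be the partial sums of the transfers around the loop. The loop is the integral of
\bea
\prod_{i=1}^N\frac{1}{i(\omega+\omega_i)-\xi-{\bf v}\cdot{\bf q}_i-q_i^2/2m_1}
\eea
over $\omega$, over the energy $\xi$ of the atom and over the direction of ${\bf v}$. If all the $\omega+\omega_i$ have the same sign, the $\xi$ contour can be moved away from the poles and the result is regular. The singular part thus comes from an interval of $\omega$ of length $Q^2$. The $\xi$ integration then leaves $N-1$ denominators
\bea
i(\omega_i-\omega_j)-{\bf v}\cdot({\bf q}_i-{\bf q}_j)+O(Q^2).
\eea
Each is of order $Q$, except when ${\bf v}$ is perpendicular to ${\bf q}_i-{\bf q}_j$ within an angle $Q$. It is then small, of order $Q^2$.

For $N\ge3$ the transfers contain at least two independent loop momenta, so the vectors ${\bf q}_i-{\bf q}_j$ are not all parallel. There are three angular regions.

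{\it 1)} No denominator is small. The contribution is $Q^2Q^{-(N-1)}=Q^{3-N}$.

{\it 2)} The velocity is perpendicular to one direction. The solid angle is $Q$ and at most $N-2$ denominators are small. The contribution is at most $Q^3Q^{-2(N-2)-1}=Q^{6-2N}$.

{\it 3)} The velocity is perpendicular to two directions. The solid angle is $Q^2$ and the contribution is at most $Q^4Q^{-2(N-1)}=Q^{6-2N}$.

Loop momenta which are parallel within an angle $Q$ gain one factor $1/Q$ in region 2, but lose $Q^2$ in phase space. In all cases, therefore, $d\ge6-2N$. With $j\ge N$ this gives $w\ge2$.

Each nonzero transfer needs at least one fluctuating leg, so the vertex has $p_v\ge N\ge3$ such legs. The relation $2L=2+\sum(p_v-2)$ then forces $L\ge2$. By Eq.~(\ref{count}) the diagram is at most of order $Q^8$. We have not used any cancellation between the orderings of the vertices.

\subsection{Frequencies of order $v_0Q$}

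A loop may also run at $\omega\sim v_0Q$, with measure $Q^4$. The dimer density response is then given by the $f$-sum rule. It is $2\rho\,q^2/\omega^2$, of degree zero in $Q$ and polynomial in $\rho$. For a uniform $\rho$ the loop has no scale and drops out. Otherwise it acts as a new vertex in a diagram with $L\ge1$.

If it contains only fermion loops with $N=2$, this vertex has $j\ge2$ and $d\ge4$, hence $w\ge4$. If it contains a loop with $N\ge3$, the longer interval of $\omega$ weakens the bound above to $Q^{5-2N}$. The new vertex has $j=N-1$ and $d\ge9-2N$, hence $w\ge3$. Both cases contribute at most at order $Q^8$.

\section{Calculation of ${\cal H}_\ell$}\label{appvertex}

By Eq.~(\ref{spectral}), the $\gamma$ line describes the emission and reabsorption of a quantum of momentum $q$ and energy $\eta$, with weight $\gamma\eta\,d\eta/\pi q$. We can use time-ordered perturbation theory. As in Eq.~(\ref{bethe}), the integral over $\eta$ replaces $1/(\eta+\Omega)$ by $h(\Omega)$. We write
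\bea
\langle X\rangle=\frac{\gamma}{\pi}\int\!\frac{d^3q}{(2\pi)^3}\frac{X}{q}.
\eea
If the angular average of $X$ contains a term $X_2/q^2$ at large $q$, the logarithmic part of $\langle X\rangle$ is $\ell X_2$.

For a dimer of momentum ${\bf k}_i$ the recoil energy is
\bea
\Omega_i=({\bf k}_i+{\bf q})^2-k_i^2=q^2(1+x_i),
\eea
with $x_i=2{\bf k}_i\cdot{\bf q}/q^2$. The angular averages we need are
\bea
\overline{x_ix_j}=\frac{4\,{\bf k}_i\cdot{\bf k}_j}{3q^2},\qquad\overline{x_i^4}=\frac{16k_i^4}{5q^4}.\label{avg}
\eea

\subsection{One dimer}

The self-energy is $\Sigma(k,E)=-\langle h(({\bf k}+{\bf q})^2-E)\rangle$. On the shell we use
\bea
(1+x)\ln(1+x)=x+\frac{x^2}{2}-\frac{x^3}{6}+\frac{x^4}{12}+\cdots
\eea
The term in $1/q^2$ is $q^2\overline{x^4}/12$. The logarithmic part of $\Sigma$ is thus $-\frac{4}{15}\ell k^4$, which is the first term of Eq.~(\ref{Hl}).

\subsection{Two dimers}

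Consider the on-shell process ${\bf k}_1,{\bf k}_2\to{\bf k}_3,{\bf k}_4$ at order $g\gamma$. The $\gamma$ line can be placed in three ways.

{\it 1)} It starts and ends on the same leg. The square root of the residue gives $\frac12\partial\Sigma/\partial E$ for each leg.

{\it 2)} It joins an incoming leg $i$ to an outgoing leg $j$. The denominators are $1/[(\eta+\Omega_i)(\eta+\Omega_j)]$.

{\it 3)} It joins the two incoming legs, or the two outgoing ones. Let $\tilde\Omega_i=q^2(1-x_i)$. For the incoming legs the two time orderings give $[(\eta+\Omega_1)^{-1}+(\eta+\tilde\Omega_2)^{-1}]/(\Omega_1+\tilde\Omega_2)$.

Together they give
\bea
\frac{\delta g}{g}&=&\bigg\langle\frac12\sum_{i=1}^4h'(\Omega_i)-\sum_{i=1,2}\,\sum_{j=3,4}\frac{h(\Omega_i)-h(\Omega_j)}{\Omega_i-\Omega_j}\nonumber\\
&&+\frac{h(\Omega_1)+h(\tilde\Omega_2)}{\Omega_1+\tilde\Omega_2}+\frac{h(\Omega_3)+h(\tilde\Omega_4)}{\Omega_3+\tilde\Omega_4}\bigg\rangle.\qquad
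\eea
A term of $h$ linear in $\Omega$ contributes $2-4+2=0$, as the $f$-sum rule requires. At second order in the $x_i$, the three kinds of terms are respectively
\bea
-\frac{x_i^2}{4},\qquad\frac{x_i^2+x_ix_j+x_j^2}{6},\qquad\frac{x_1x_2+x_3x_4}{2}.
\eea
Let ${\bf K}={\bf k}_1+{\bf k}_2$ and $\sigma=k_1^2+k_2^2=k_3^2+k_4^2$. Summing over the legs with Eq.~(\ref{avg}), we find
\bea
\frac{\delta g}{g}&=&\ell\Big[-\frac23\sigma+\frac29(4\sigma+K^2)+\frac23(K^2-\sigma)\Big]\nonumber\\
&=&\frac49\,\ell\,(2K^2-\sigma).
\eea
This multiplies $\frac12g\,\phi^*\phi^*\phi\phi$. In real space $K^2$ becomes $|\nabla\phi^2|^2=4\rho|\nabla\phi|^2$. Likewise $\sigma$ becomes $-\rho(\phi^*\nabla^2\phi+{\rm c.c.})$, which is $(\nabla\rho)^2+2\rho|\nabla\phi|^2$ after an integration by parts. We obtain $\frac29\ell g[6\rho|\nabla\phi|^2-(\nabla\rho)^2]$, the second and third terms of Eq.~(\ref{Hl}).

\subsection{A check}

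For a uniform condensate of momentum ${\bf k}$, the one-loop structure factor is $(nq^2/E_q)\,\delta(\Omega-E_q-2{\bf k}\cdot{\bf q})$. The angular average of $\int d\Omega\,S\,h$ is
\bea
nq^2\ln E_q+\frac23\,\frac{nk^2q^4}{E_q^2}+\frac{4}{15}\,\frac{nk^4q^6}{E_q^4}+\cdots
\eea
Its term in $1/q^2$, inserted in Eq.~(\ref{bethe}), gives
\bea
\ell\Big[g^2n^3+\frac43gn^2k^2-\frac{4}{15}nk^4\Big].
\eea
This is Eq.~(\ref{Hl}) for $\phi=\sqrt n\,e^{i{\bf k}\cdot{\bf r}}$. It confirms the coefficients $-4/15$ and $4/3$ independently.

\section{Calculation of $\kappa$}\label{appkappa}

Let $e_q=q^2/2m_D$ and $E_q^2=e_q(e_q+2g_{DD}n)$. Apart from a subtraction linear in $n$, the energy density at second order in $g_{AD}$ is \cite{vg}
\bea
-g_{AD}^2\,n\int\!\frac{d^3q}{(2\pi)^3}\int\! d\eta\,{\cal N}(q,\eta)\,\frac{e_q}{E_q(E_q+\eta)},
\eea
where ${\cal N}$ is the density of particle-hole states. Its term in $n^2$ is $g_{DD}g_{AD}^2n^2I$, with the convergent integral
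\bea
I=\int\!\frac{d^3q\,d\eta}{(2\pi)^3}\,{\cal N}\Big[\frac{1}{e_q(e_q+\eta)}+\frac{1}{(e_q+\eta)^2}\Big].
\eea
Hence $\bar g=g_{DD}(1+2g_{AD}^2I)$.

In units $k_F=2m_1=1$ we have $e_q=uq^2$. We put $\eta=tq^2$ and ${\cal N}=s/16\pi^2q$. The function $s$ equals $tq^2$ for $q<2/(1+t)$, equals $1-q^2(t-1)^2/4$ for $2/(1+t)<q<2/|1-t|$, and vanishes beyond. The integral at fixed $t$ is elementary:
\bea
\int\frac{dq}{q}\,s=\ln\Big|\frac{1+t}{1-t}\Big| .
\eea
Restoring the units,
\bea
I&=&\frac{m_1^2k_F^2}{8\pi^4}\Big[\frac{I_1(u)}{u}+I_2(u)\Big],\\
I_p(u)&=&\int_0^\infty\!\frac{dt}{(t+u)^p}\ln\Big|\frac{1+t}{1-t}\Big| .
\eea
An integration by parts turns $I_2$ into a principal value:
\bea
I_2(u)={\rm P}\!\int_0^\infty\!\frac{2\,dt}{(1-t^2)(t+u)}=\frac{2\ln u}{u^2-1}.
\eea
Moreover $I_1(u)=\int_u^\infty I_2(y)\,dy$. With $g_{AD}=2\pi a_{AD}(1+u)/m_1$ we obtain Eqs.~(\ref{gbar}) and (\ref{kappa}). For $u=1/2$ one has $I_2=\frac83\ln2$ and
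\bea
I_1=\frac{\pi^2}{2}-\ln2\,\ln3-\sum_{j\ge0}\frac{4^{-j}}{(2j+1)^2}\simeq3.143 .
\eea

\end{document}
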